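\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{{\rm\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ana}{ana}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\ccl}{ccl}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

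\title{The number of groups without abelian composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is anabelian if none of its composition factors is abelian. Klopsch (2003) proved that the number of anabelian groups of order at most $x$ lies between $x^{B\log\log x}$ and $x^{C\log\log x}$ for certain constants $B,C>0$. We show that the correct constant is $1/(25\log 60)$, and we determine the number of these groups up to a factor $x^{o(1)}$. We also show that the symmetric group of degree $n$ has $n!^{26/25+o(1)}$ anabelian subgroups, and we determine this number up to a factor $e^{o(n)}$. More generally, we find the first two terms of both exponents when the composition factors are restricted to an arbitrary class of nonabelian simple groups. The proofs reduce these enumerations to that of graphs with a given number of edges, and they describe the structure of almost all of the groups counted.
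\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\noindent As in Nikolov \cite{nik}, we call a finite group \emph{anabelian} if it has no abelian composition factor, and we write $\ana(x)$ for the number of isomorphism types of anabelian groups of order at most $x$. A central aim of group enumeration is to find the leading term in the exponent of such a counting function; the book of Blackburn et al.\ \cite{bnv} gives an account of the subject. By work of Higman \cite{higman}, Sims \cite{sims}, and Pyber \cite{pyber}, there are $x^{(2/27+o(1))(\log_2x)^2}$ groups of order at most $x$, and Li-Qiao \cite{lq} recently proved that almost all of them are $2$-groups. For permutation groups, Roney-Dougal and Tracey \cite{rdt} proved that $\Sym(n)$ has $2^{n^2/16+o(n^2)}$ subgroups. Both main terms come from counting subspaces of vector spaces, so both depend on abelian composition factors.

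Anabelian groups are much scarcer. Their enumeration goes back to Camina-Everest-Gagen \cite{ceg}, and the order of magnitude of the exponent was found by Klopsch \cite{klopsch}: there are constants $B,C>0$ such that
\begin{equation}\label{eq_klopsch}
x^{B\log\log x}\leq \ana(x)\leq x^{C\log\log x}
\end{equation}
for all large $x$. Klopsch also showed that the number $\sub(n)$ of anabelian subgroups of $\Sym(n)$ is at most $n!^{O(1)}$. These results leave open whether $\log\ana(x)/(\log x\log\log x)$ and $\log\sub(n)/\log n!$ converge, and to what. To our knowledge, neither question has been answered since.

In this paper we answer both questions, and we also determine the second and third terms of both exponents. Logarithms are natural unless a base is indicated.

\medskip

{\bf Theorem A.} {\it If $x\to\infty$ and $J=\log x/(25\log 60)$, then
\[\ana(x)=\bigg(\Big(\frac{625}{338\,e}+o(1)\Big)\frac{J}{(\log J)^2}\bigg)^{J}.\]}

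Equivalently, with $\gamma=\log\big(25/(338\,e\log 60)\big)$, we have
\[\ana(x)=x^{(\log\log x\,-\,2\log\log\log x\,+\,\gamma\,+\,o(1))/(25\log 60)}.\]
Thus, \eqref{eq_klopsch} holds whenever $B<1/(25\log 60)<C$, and the uncertainty in $\ana(x)$ drops from $x^{O(\log\log x)}$ to $x^{o(1)}$. Next, let $\ccl(n)$ be the number of conjugacy classes of anabelian subgroups of $\Sym(n)$.

\medskip

{\bf Theorem B.} {\it If $n\to\infty$ and $J=n/25$, then both $\ccl(n)$ and $\sub(n)/n!$ have the form
\[\bigg(\Big(\frac{2}{e}+o(1)\Big)\frac{J}{(\log J)^2}\bigg)^{J}.\]
In particular, $\sub(n)=n!^{26/25+o(1)}$.}

\medskip

The numbers $25$ and $60$ play different roles, which can be separated by restricting the composition factors. Let $\cS$ be a nonempty class of nonabelian simple groups, closed under isomorphism. An \emph{$\cS$-group} is a finite group all of whose composition factors lie in $\cS$, and $\ana_\cS$, $\sub_\cS$, and $\ccl_\cS$ are the counting functions for $\cS$-groups. Let $\sigma$ be the least order of a group in $\cS$, and let $\mu$ be the least index of a proper subgroup of a group in $\cS$.

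\medskip

{\bf Theorem C.} {\it For every such class $\cS$ we have
\[\ana_\cS(x)=x^{(\log\log x-2\log\log\log x)/(\mu^2\log\sigma)\,+\,O(1)},\]
and both $\ccl_\cS(n)$ and $\sub_\cS(n)/n!$ have the form $\big(n/(\log n)^2\big)^{n/\mu^2}e^{O(n)}$.}

\medskip

The two parameters need not come from the same group. For example, if only $A_5$ is forbidden, then $\mu=6$ comes from $A_6$ and $\sigma=168$ comes from ${\rm PSL}_2(7)$. Our estimates also show what most of the groups look like.

\medskip

{\bf Theorem D.} {\it Almost all anabelian groups of order at most $x$ have a chief series in which the factors isomorphic to $A_5^{25}$ have total order $x^{1-o(1)}$. For almost all anabelian subgroups of $\Sym(n)$, all but $o(n)$ points lie in orbits of length $25$ on which the group acts as $A_5\times A_5$.}

\subsection{Counting by graphs}\label{sec_outline}
Let $\Gamma$ be a graph with $v$ vertices and $j$ edges. The group $A_5^v$ acts on $25j$ points, with one orbit for each edge: the two factors at the ends of the edge permute the rows and the columns of a $5\times5$ grid. The wreath product of $A_5$ with this permutation group has order $60^{25j+v}$ and determines $\Gamma$. This gives the lower bounds. The main work is to prove that all other anabelian groups together only affect the error term. The upper bound in Theorem~A has the following structure.
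\begin{itemize}
\item An anabelian group is built from the top by adding one chief factor $S^m$ at a time. Each step is determined by a transitive outer action of the group $Q$ built so far.
\item A transitive anabelian group of degree $m$ has at most $\log_5m$ chief factors, see Lemma~\ref{lem_degree}. Thus, an action of bounded degree involves few chief factors of $Q$. The ratio of the number of choices to the increase in order is best for the action on a grid.
\item The chief factors belonging to grids form a quotient, the \emph{skeleton}, which is described by a multigraph, see Lemma \ref{lem_skeleton}.
\item All other chief factors are controlled by one weighted sum, see Lemma \ref{lem_sum}. For large $m$ this needs a bound on the number of subgroups of index $m$ in $Q$ that does not involve the number of generators of $Q$, see Proposition \ref{prop_index}.
\end{itemize}
The proofs use the classification of finite simple groups, but only through Theorem \ref{thm_known}.

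\smallskip

{\bf Structure of this paper.} Section \ref{sec_prelim} contains the structure results and general counting bounds. We prove the upper bound for abstract groups in Section \ref{sec_order} and for permutation groups in Section \ref{sec_degree}. Section \ref{sec_asym} supplies the lower bounds and completes the proofs of Theorems A--D. The estimates for graphs are proved in Appendix \ref{sec_graphs}.

\section{Preliminary results}\label{sec_prelim}

\noindent All groups are finite. We fix a class $\cS$ with parameters $\mu\geq5$ and $\sigma\geq 60$ as in the introduction; implied constants may depend on $\cS$. Normal subgroups and quotients of $\cS$-groups are $\cS$-groups, and all of them are perfect. We write $\soc(G)$ for the socle of $G$ and $r(G)$ for the length of a chief series. A \emph{transitive group} is always a faithful permutation group. We use the following known results.

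\begin{theorem}\label{thm_known}
Let $S$ be a nonabelian simple group and let $G$ be any group.
\begin{enumerate}
\item The order of $S$ is even, $\Out(S)$ is solvable of order $O(\log|S|)$, and there are at most two simple groups of order $|S|$; see {\rm\cite[Section 5.1]{kl}} and {\rm\cite{klst}}.
\item The group $S$ has a proper subgroup of index at most $|S|^{1/2}$; see Lev {\rm\cite{lev}}.
\item If $p$ is a prime and $V$ is a faithful irreducible $\mathbb{F}_pG$-module, then $|H^1(G,V)|<|V|$; see Aschbacher-Guralnick {\rm\cite{ag}}.
\item There is an absolute constant $b\geq1$ such that $G$ has at most $i^b$ core-free maximal subgroups of index $i$, for every $i\geq 2$. This is due to Pyber, see {\rm\cite{lub}} and Liebeck-Pyber-Shalev {\rm\cite{lps}}.
\end{enumerate}
\end{theorem}

\subsection{The structure of anabelian groups}
If $G$ is anabelian and $N\unlhd G$, then we write
\[\cC_N=\{C_G(M) : M\text{ is a chief factor of $G$ with }N\leq C_G(M)\}.\]
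The first lemma is standard.

\begin{lemma}\label{lem_normal}
Let $G$ be anabelian and $K,N\unlhd G$.
\begin{enumerate}
\item The factors of a chief series through $N$ have distinct centralisers, and $\cC_N$ consists of the centralisers of the factors above $N$; thus $|\cC_N|=r(G/N)$. If $M$ is a chief factor, then $G/C_G(M)$ has a unique minimal normal subgroup, and it is $G$-isomorphic to $M$.
\item We have $\cC_{KN}=\cC_K\cap\cC_N$ and $\cC_{K\cap N}=\cC_K\cup\cC_N$.
\item The minimal members of $\cC_N$ are the centralisers of the minimal normal subgroups of $G/N$, and their intersection is $N$.
\item The kernel of the action of $G$ on the simple factors of $\soc(G)$ is $\soc(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) A term of the series centralises all factors above it and none below it. With the Jordan-H\"older Theorem, this proves the first statement. The group $G/C_G(M)\leq\Aut(M)$ contains ${\rm Inn}(M)\cong M$ as a minimal normal subgroup with trivial centraliser.

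b) The first equation is clear. If neither $K$ nor $N$ lies in $C=C_G(M)$, then their images in $G/C$ both contain the perfect group $\soc(G/C)$. Hence $[K,N]\not\leq C$, and so $K\cap N\not\leq C$.

c) The socle of $G/N$ has trivial centraliser in $G/N$, so the centralisers in question intersect in $N$. By b), every member of $\cC_N$ contains one of them. They are pairwise incomparable, because a minimal normal subgroup centralises all others, but not itself.

d) The kernel modulo $\soc(G)$ is perfect, and it embeds in the product of the outer automorphism groups of the simple factors. This product is solvable.
\end{proof}

\begin{lemma}\label{lem_degree}
If $G$ is a transitive $\cS$-group of degree $m$, then $\mu^{r(G)}\leq m$.
\end{lemma}
\begin{proof}
We use induction on $m$; the case $m=1$ is trivial.

{\bf (1)} Let $G=S_1\times\ldots\times S_k$ be a product of simple groups, with point stabiliser $H$. Write $G=X\times Y$, where $X$ is the product of those $S_i$ onto which $H$ projects. By Scott's Lemma \cite{scott}, the projection $P$ of $H$ to $X$ is a direct product of full diagonal subgroups, one for each part of a partition of the factors of $X$. Since $H\cap X\unlhd P$, the group $H\cap X$ is a product of some of these diagonal subgroups. None of the corresponding parts is a singleton, as $H$ is core-free. Thus $|X:H\cap X|\geq|X|^{1/2}$. The projection $\bar H$ of $H$ to $Y$ lies in a product of proper subgroups of the factors of $Y$. Theorem \ref{thm_known}b) now yields $m=|X:H\cap X|\,|Y:\bar H|\geq\mu^k$.

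{\bf (2)} Suppose $G$ has a normal subgroup with orbits of length $d$, where $1<d<m$. Let $D$ be the kernel of the action of $G$ on the set of these orbits, and let $D_\Omega$ be the kernel of $D$ on the orbit $\Omega$. By induction, $r(G/D)\leq\log_\mu(m/d)$ and $r(D/D_\Omega)\leq\log_\mu d$. Let $X/Y$ be a chief factor of $G$ with $X\leq D$, and let $M$ be a chief factor of $D$ between $Y$ and $X$. The groups $D_\Omega$ intersect trivially, so one of them centralises $M$ by Lemma \ref{lem_normal}b). Then $YD_\Omega$ centralises $M$, whereas $X$ does not. Hence $YD_\Omega<XD_\Omega$, and by conjugation this holds for every $\Omega$. The part of a chief series of $G$ below $D$ therefore maps to a strictly increasing normal series of $D/D_\Omega$, and so $r(G)\leq r(G/D)+r(D/D_\Omega)\leq\log_\mu m$.

{\bf (3)} In the remaining case, $\soc(G)$ is transitive. If it has $k$ simple factors, then $\mu^k\leq m$ by (1). Let $k_1,\ldots,k_c$ be the lengths of the orbits of $G$ on these factors. Lemma \ref{lem_normal}b,d) and induction show that $r(G/\soc(G))\leq\sum_i\log_\mu k_i$. Thus $r(G)\leq\sum_i(1+\log_\mu k_i)\leq k$.
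\end{proof}

\begin{definition}\label{def_basic}
A \emph{basic group} is a transitive group of degree $\mu^2$ that is a direct product of two groups in $\cS$.
\end{definition}

The product of two actions of degree $\mu$ shows that basic groups exist. Part a) of the next result is the reason why they dominate our counts.

\begin{corollary}\label{cor_basic}
The following hold.
\begin{enumerate}
\item Let $A$ be a transitive $\cS$-group of degree $m$ that is not basic. If a quotient of $A$ has $c$ minimal normal subgroups, then $c\leq 1+m/(\mu^2+1)$.
\item If $A_5\in\cS$, then every basic group is $A_5\times A_5$ acting on the cosets of $A_4\times A_4$.
\item If $G\ne 1$ is an $\cS$-group whose socle has $k$ simple factors, then the socle series of $G$ has length at most $1+\log_5k$.
\end{enumerate}
\end{corollary}
\begin{proof}
a) We can assume that $c\geq2$. Lemma \ref{lem_degree} gives $m\geq\mu^{r(A)}\geq\mu^c$. If $c\geq3$, then $m/(\mu^2+1)\geq 5^{c-2}/2\geq c-1$. If $c=2$, then the claim holds unless $m=\mu^2$. In that case $r(A)=2$, so $A$ is the direct product of two minimal normal subgroups. These are simple, so $A$ is basic, a contradiction.

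b) Here $\mu=5$. If one factor were transitive, then the other would be semiregular, which is impossible since its order exceeds $25$. Thus both factors have orbits of length $5$ and are isomorphic to $A_5$. A point stabiliser contains a subgroup $A_4\times A_4$, which has index $25$.

c) By Lemma \ref{lem_normal}d), we have $G/\soc(G)\leq\Sym(k)$. By Lemma \ref{lem_degree}, at most $m/5$ simple factors of $\soc(G/\soc(G))$ act nontrivially on any of its orbits of length $m$. Hence this socle has at most $k/5$ simple factors, and the claim follows by induction.
\end{proof}

\subsection{Counting extensions}
Recall that $\Out(S^m)=\Out(S)\wr\Sym(m)$ for $S\in\cS$.

\begin{definition}\label{def_brick}
A \emph{brick} over a group $Q$ is a group $M=S^m$ with $S\in\cS$, together with a homomorphism $Q\to\Out(M)$ under which $Q$ is transitive on the simple factors of $M$. We call $m$ the \emph{degree} of the brick, and the group induced on the factors is its \emph{top}. Two bricks are identified if an isomorphism between them respects the outer actions.
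\end{definition}

The next lemma is standard extension theory; see also Gross-Kov\'acs \cite{gk}.

\begin{lemma}\label{lem_ext}
Let $Q$ be a group.
\begin{enumerate}
\item Let $G\to Q$ be an epimorphism whose kernel $N$ is a direct product of groups in $\cS$. Up to isomorphism over $Q$, the group $G$ is determined by the multiset of bricks formed by the minimal normal subgroups of $G$ in $N$.
\item A brick $S^m$ over $Q$ is determined by $S$, the stabiliser $H\leq Q$ of one simple factor, and the induced homomorphism $H\to\Out(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Since $Z(N)=1$, the group $G$ is the fibre product of $\Aut(N)$ and $Q$ over $\Out(N)$, and $N$ is the direct product of the bricks.

b) Let $1=t_1,\ldots,t_m$ be a right transversal of $H$, and identify the first factor with the $i$-th one by an automorphism representing $t_i$. If $q\in Q$ and $t_iq=ht_k$ with $h\in H$, then $q$ maps the $i$-th factor to the $k$-th one by the image of $h$ in $\Out(S)$.
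\end{proof}

To count bricks we must count subgroups $H$ and homomorphisms $H\to\Out(S)$. A subgroup of an anabelian group can have abelian composition factors, so we first bound its cocycles.

\begin{lemma}\label{lem_cocycle}
Let $Q$ be anabelian and let $H\leq Q$ have index $m$. If $V$ is a finite $\mathbb{F}_pH$-module, then $|Z^1(H,V)|\leq|V|^{m+1}$. If $R$ is a solvable group, then $|\Hom(H,R)|\leq|R|^{m+1}$.
\end{lemma}
\begin{proof}
Let $W$ be an irreducible $\mathbb{F}_pQ$-module. Since $C_Q(W)$ is perfect, the inflation-restriction sequence gives $H^1(Q,W)\cong H^1(Q/C_Q(W),W)$. Hence $|H^1(Q,W)|\leq|W|$ by Theorem \ref{thm_known}c). By the long exact sequence, this inequality holds for every finite $\mathbb{F}_pQ$-module. Shapiro's Lemma now shows that $|H^1(H,V)|\leq|V|^m$, and there are at most $|V|$ coboundaries. If $V$ is a minimal normal subgroup of $R$, then a homomorphism $H\to R/V$ has either no lift to $R$ or exactly $|Z^1(H,V)|$ lifts. The second claim follows by induction on $|R|$.
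\end{proof}

In the next proof we sort maximal subgroups by their cores, following Lubotzky \cite{lub}. Lemma \ref{lem_cocycle} takes the place of a bound on the number of generators.

\begin{proposition}\label{prop_index}
Let $Q$ be anabelian with $\log_2|Q|\leq L$, where $L\geq1$. Then $Q$ has at most $2^{O(m)}L^{2\log_2m}$ subgroups of index $m$. For $S\in\cS$, the number of bricks $S^m$ over $Q$ is at most
\[2^{O(m)}L^{2\log_2m}\,|\Out(S)|^{2m}.\]
\end{proposition}
\begin{proof}
Let $H\leq Q$ have index $d$, and fix a chief series of $H$; it has at most $L$ factors. We count the maximal subgroups $U$ of index $i$ in $H$. Let $K$ be the core of $U$ in $H$.

If the primitive group $H/K$ has nonabelian socle, then it has at most two minimal normal subgroups, and $K$ is the intersection of their centralisers. This leaves at most $L^2$ choices for $K$, and then at most $i^b$ choices for $U$ by Theorem \ref{thm_known}d). Otherwise, the socle of $H/K$ is $H$-isomorphic to an abelian factor $V$ of the fixed series, with $|V|=i$. The action of $H$ on the cosets of $U$ is then an affine action on $V$, so $U=\{h\in H:\delta(h)=0\}$ for some $\delta\in Z^1(H,V)$. By Lemma \ref{lem_cocycle}, there are at most $Li^{d+1}$ such $U$. In total there are at most $L^2i^{b+d+1}$ choices for $U$.

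A subgroup of index $m$ is the last term of a chain $Q=H_0>\ldots>H_t$ of successive maximal subgroups, with $t\leq\log_2m$. There are at most $2^m$ choices for the sequence of indices $d_k=|Q:H_k|$. Put $i_k=d_k/d_{k-1}$. Then $i_k^{d_{k-1}}\leq2^{d_k}$ and $\sum_kd_k\leq2m$, so each sequence belongs to at most $\prod_kL^2i_k^{b+d_{k-1}+1}\leq L^{2\log_2m}m^{b+1}4^m$ chains. This proves the first claim. The second follows from Lemmas \ref{lem_ext}b) and \ref{lem_cocycle}, as $\Out(S)$ is solvable.
\end{proof}

\subsection{Counting graphs}
Let $g(j,v)$ be the number of isomorphism types of multigraphs with $j$ edges and $v$ vertices, without loops and without isolated vertices. Thus $g(0,0)=1$, and $g(j,v)=0$ if $v>2j$. For $\beta\geq0$ and real $J>1$ we define
\begin{equation}\label{eq_F}
F_\beta(J)=\bigg(\frac{2}{(1+\beta)^2\,e}\cdot\frac{J}{(\log J)^2}\bigg)^{J}.
\end{equation}
Lupanov \cite{lupanov} proved that there are $F_0(j)e^{o(j)}$ graphs with $j$ edges and no isolated vertices. We need a version in which each vertex has weight $\beta$; it is proved in Appendix \ref{sec_graphs}.

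\begin{proposition}\label{prop_graphs}
Fix $\beta\geq0$, $D\geq1$, and $\varepsilon>0$. The following hold for all large $J$.
\begin{enumerate}
\item If $\Delta=J-j-\beta v\geq0$, then $D^v\,g(j,v)\leq e^{\varepsilon J}F_\beta(J)\,J^{-(1-\varepsilon)\Delta}$.
\item Let $v=\lfloor 2J/((1+\beta)\log J)\rfloor$ and $j=\lfloor J-\beta v\rfloor$. Then $\sum_\Gamma|\Aut(\Gamma)|^{-1}\geq e^{-\varepsilon J}F_\beta(J)$, where $\Gamma$ runs over the isomorphism types of simple graphs with $j$ edges, at most $v$ vertices, and no isolated vertices.
\end{enumerate}
\end{proposition}

\section{Groups of bounded order}\label{sec_order}

\noindent This section bounds the number of $\cS$-groups of order at most $x$ in terms of the numbers $g(j,v)$; the result is Proposition \ref{prop_order}.

\begin{notation}\label{not_order}
In this section $x$ is large, and we use the following notation.
\begin{enumerate}
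\item We write $J=\log x/(\mu^2\log\sigma)$ and $\beta=1/\mu^2$. Note that $\log_2x=O(J)$.
\item A brick $S^m$ is \emph{principal} if its top is basic and $|S|=\sigma$; its order is then $\sigma^{\mu^2}$. A chief factor $X/Y$ of $G$ is principal if it is a principal brick over $G/X$.
\item Let $a_1$ be the number of isomorphism types of simple factors of basic groups, and let $a_2$ be the largest number of principal bricks over a product of two such factors. Both numbers are finite, and we set $\kappa=a_1^2a_2$.
\end{enumerate}
\end{notation}

If $A_5\in\cS$, then $\kappa=1$. Indeed, $a_1=1$ by Corollary \ref{cor_basic}b). Moreover, $A_5$ is the only simple group of order $\sigma=60$, the subgroups $A_4$ of $A_5$ are all conjugate, and every homomorphism $A_4\times A_4\to\Out(A_5)=C_2$ is trivial. Hence $a_2=1$ by Lemma \ref{lem_ext}b).

\subsection{Reduction 1: the skeleton}
Let $G$ be an $\cS$-group, and let $M_1,\ldots,M_j$ be the principal factors in a chief series. Write $C_i=C_G(M_i)$, and let $K_i$ be the kernel of the action of $G$ on the simple factors of $M_i$. We put $N=\bigcap_iC_i$ and $K=\bigcap_iK_i$, and we call $G/N$ the \emph{skeleton} of $G$; it is trivial if $j=0$. By Lemma \ref{lem_normal}a), no chief factor of $G$ below $N$ is principal.

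Each $K_i$ is an intersection of two maximal normal subgroups, so $G/K$ is a direct product of simple groups, say $v$ of them. We call $(j,v)$ the \emph{type} of $G$.

\begin{lemma}\label{lem_skeleton}
The $\cS$-groups of type $(j,v)$ have at most $\kappa^jg(j,v)$ different skeletons up to isomorphism, and each of these has order at least $\sigma^{\mu^2j+v}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_normal}a,d), we have $K_i/C_i\cong M_i$ and $\cC_{C_i}=\cC_{K_i}\cup\{C_i\}$. Lemma \ref{lem_normal}b) shows that $\cC_N$ is the union of $\cC_K$ and $\{C_1,\ldots,C_j\}$. The union is disjoint, because the members of $\cC_K$ are maximal normal subgroups. Thus $|K/N|=\prod_i|M_i|$, and the $G$-equivariant embedding $K/N\to\prod_iK_i/C_i$ is an isomorphism. This proves the bound on the order. By Lemma \ref{lem_ext}a), it also shows that $G/N$ is determined by $G/K$ and $j$ principal bricks over $G/K$.

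Take the simple factors of $G/K$ as vertices, and for each $i$ join the two factors that do not lie in $K_i/K$. This multigraph is one of those counted by $g(j,v)$. Given the multigraph, the skeleton is determined by one of $a_1$ groups for each vertex and one of at most $a_2$ bricks for each edge. The claim follows since $v\leq2j$.
\end{proof}

\subsection{Reduction 2: the remaining chief factors}
We give a brick $M$ the weight $|M|^{-s}$, where $s$ is chosen so that a principal brick has weight slightly larger than $1/J$.

\begin{lemma}\label{lem_sum}
There is $\eta>0$, depending only on $\cS$, with the following property. If $s$ is defined by $\sigma^{\mu^2s}=J^{1-\eta}$ and $Q$ is an $\cS$-group of order at most $x$, then
\[\sum\nolimits_M|M|^{-s}=O(J^{1-\eta}),\]
where $M$ runs over all non-principal bricks over $Q$.
\end{lemma}
\begin{proof}
We will choose $\eta\leq1/2$, so $s\to\infty$ as $x\to\infty$. Fix $m_0>\mu^2$ such that $2\log_2m\leq m/(8\mu^2)$ for all $m\geq m_0$. By Theorem \ref{thm_known}a), we have $|\Out(S)|^2=O(|S|)$, and $\sum_S|S|^{-2}$ converges; here and below, $S$ runs over the isomorphism types in $\cS$.

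{\bf (1)} Let $m\geq m_0$. By Proposition \ref{prop_index}, there are at most $2^{O(m)}|S|^mJ^{2\log_2m}$ bricks $S^m$. The choice of $m_0$ gives $J^{2\log_2m}\leq|S|^{ms/4}$, and $2^{O(m)}|S|^m\leq|S|^{ms/4}$ for large $x$. These bricks therefore contribute at most $\sum_S\sum_m|S|^{-ms/2}=O(1)$.

{\bf (2)} Let $m<m_0$, and consider the bricks $S^m$ whose top has exactly $c$ minimal normal subgroups. By Lemma \ref{lem_normal}c), there are $O(J^c)$ choices for the kernel of the action of $Q$ on the simple factors. This kernel has index at most $m!$, so it leaves $O(1)$ choices for the stabiliser of a factor. By Lemmas \ref{lem_ext}b) and \ref{lem_cocycle}, there are $O(J^c|S|^m)$ such bricks. For fixed $\tau\geq \sigma$ and $s\geq3$ we have
\[\sum\nolimits_{|S|\geq\tau}|S|^{m-ms}\leq\tau^{3m-ms}\sum\nolimits_S|S|^{-2m}=O(\tau^{-ms}).\]
If the top is not basic, then we take $\tau=\sigma$ and use Corollary \ref{cor_basic}a). If the top is basic and the brick is not principal, then $c=2$ and $m=\mu^2$, and we can take $\tau=\sigma+1$. The contribution is $O(J^\alpha)$, where, respectively,
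\[\alpha=1+\frac{m}{\mu^2+1}-(1-\eta)\frac{m}{\mu^2}\qquad\text{or}\qquad\alpha=2-(1-\eta)\frac{\log(\sigma+1)}{\log\sigma}.\]
These finitely many numbers are less than $1$ for $\eta=0$. Hence they are all at most $1-\eta$ for a sufficiently small $\eta>0$.
\end{proof}

\subsection{The main estimate for bounded order}

\begin{proposition}\label{prop_order}
Let $\eta$ be as in Lemma \ref{lem_sum} and write $\Delta=J-j-\beta v$. The number of isomorphism types of $\cS$-groups of order at most $x$ and type $(j,v)$ is $0$ if $\Delta<0$. Otherwise it is at most
\[\kappa^j\,g(j,v)\,J^{(1-\eta)\Delta}\,e^{o(J)},\]
uniformly in $j$ and $v$.
\end{proposition}
\begin{proof}
Fix one of the skeletons $G_0$ in Lemma \ref{lem_skeleton}. Since $x=\sigma^{\mu^2J}$, we have $x/|G_0|\leq\sigma^{\mu^2\Delta}$, which proves the first claim. Let $G$ have order at most $x$ and skeleton $G/N\cong G_0$. The socle series of $N$ consists of normal subgroups of $G$, and by Corollary \ref{cor_basic}c) its length is at most $t=1+\lfloor\log_5\log_2x\rfloor$. By Lemma \ref{lem_ext}a), the group $G$ is obtained from $G_0$ in $t$ steps. Each step chooses a possibly empty multiset of non-principal bricks over the group built so far, which is an $\cS$-group of order at most $x$.

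Give a multiset the product of the weights $|M|^{-s}$ of its members. By Lemma \ref{lem_sum}, the total weight of all choices in one step is
\[\prod\nolimits_M\big(1-|M|^{-s}\big)^{-1}\leq\exp\Big(2\sum\nolimits_M|M|^{-s}\Big)=\exp\big(O(J^{1-\eta})\big).\]
Summing over all $G$ as above, we obtain $\sum_G(|G|/|G_0|)^{-s}\leq\exp(O(tJ^{1-\eta}))=e^{o(J)}$. Every summand is at least $\sigma^{-\mu^2s\Delta}=J^{-(1-\eta)\Delta}$, so there are at most $J^{(1-\eta)\Delta}e^{o(J)}$ groups $G$. Lemma \ref{lem_skeleton} completes the proof.
\end{proof}

\section{Permutation groups of given degree}\label{sec_degree}

\noindent For permutation groups we cannot charge each chief factor separately, since several chief factors can share one orbit and several orbits can share one chief factor. We therefore add one orbit at a time. The order in which the orbits are added is essential.

\begin{notation}\label{not_degree}
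In this section $n$ is large, $J=n/\mu^2$, and $G\leq\Sym(n)$ is an $\cS$-group.
\begin{enumerate}
\item For an orbit $\Omega$ of $G$, let $K(\Omega)$ be the kernel of $G$ on $\Omega$. We call $\Omega$ \emph{basic} if $G$ induces a basic group on it.
\item Let $j$ be the number of basic orbits, and let $G_0=G/N_0$ be the group induced on their union. It is a direct product of simple groups, say $v$ of them, and $(j,v)$ is the \emph{type} of $G$.
\item We write $\Delta=J-j$, so that the other orbits contain $n'=\mu^2\Delta$ points in total.
\end{enumerate}
\end{notation}

As in Lemma \ref{lem_skeleton}, the simple factors and the orbits of $G_0$ form a multigraph. A product of two simple groups has at most $a_2$ inequivalent basic actions, since each is the top of a principal brick. Hence there are at most $\kappa^jg(j,v)$ possibilities for $G_0$ up to permutation isomorphism. Lemmas \ref{lem_normal}b) and \ref{lem_degree} show that $r(G)\leq v+n'\leq n$.

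\subsection{Ordering the orbits}
A \emph{numbering} of an $\cS$-group $Q$ labels the centralisers of its chief factors by $1,\ldots,r(Q)$, in such a way that $C$ has a smaller label than $C'$ whenever $C>C'$. We fix one numbering for each possible $G_0$.

We order the non-basic orbits $\Omega_1,\ldots,\Omega_t$ of $G$, including the fixed points, as follows. Suppose that $\Omega_1,\ldots,\Omega_{i-1}$ have been chosen and that $G_{i-1}=G/N_{i-1}$ has been numbered. For each remaining orbit $\Omega$, consider the largest label of a member of $\cC_{N_{i-1}}\cap\cC_{K(\Omega)}$, or $0$ if this set is empty. Let $\Omega_i$ be an orbit for which this number is least, and call the number $h_i$. Put $N_i=N_{i-1}\cap K(\Omega_i)$, and regard $G_i=G/N_i$ as a permutation group on the basic orbits and $\Omega_1,\ldots,\Omega_i$. Extend the numbering of $G_{i-1}$ to $G_i$; this is possible since a centraliser that contains a member of $\cC_{N_{i-1}}$ lies in $\cC_{N_{i-1}}$.

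The number attached to a remaining orbit cannot decrease during this process. Therefore
\begin{equation}\label{eq_mono}
0\leq h_1\leq\ldots\leq h_t\leq v+n'.
\end{equation}

\begin{lemma}\label{lem_step}
Given the numbered permutation group $G_{i-1}$, the length $m=|\Omega_i|$, and $h_i$, there are at most $2^{O(m)}n^{m/(\mu^2+1)}$ possibilities for the numbered permutation group $G_i$, up to relabelling the points of $\Omega_i$.
\end{lemma}
\begin{proof}
Let $A=G/K(\Omega_i)$ be the group induced on $\Omega_i$. By Lemmas \ref{lem_normal}b) and \ref{lem_degree}, we have $r(G_i)-r(G_{i-1})\leq\log_5m$. Thus there are $2^{O(m)}$ ways to extend the numbering, and it remains to count the groups $G_i$. Let $m_1$ be a constant that will be fixed in (1).

{\bf (1)} Let $m\geq m_1$. By Lemma \ref{lem_ext}a), the epimorphism $G_i\to G_{i-1}$ is obtained by successively adding bricks $S_1^{d_1},\ldots,S_k^{d_k}$ with $k\leq\log_5m$. Its kernel embeds in $A$, so $\prod_u|S_u|^{d_u}$ divides $m!$. Each $|S_u|$ is even, hence $\sum_ud_u\leq m$, and there are $2^{O(m)}$ choices for $(d_1,\ldots,d_k)$. By Chebyshev's bound and partial summation, $\sum_{p\leq m}\log(3m/p)=O(m/\log m)$, where $p$ runs over primes. Thus $m!$ has at most $\prod_{p\leq m}(3m/p)=2^{O(m/\log m)}$ divisors, and Theorem \ref{thm_known}a) leaves $2^{O(m)}$ choices for $(S_1,\ldots,S_k)$.

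Put $\theta=1/(2\mu^2+2)$. Since $|\Out(S)|^2=O(|S|^\theta)$, we have
\[\prod\nolimits_u|\Out(S_u)|^{2d_u}\leq2^{O(m)}m!^{\,\theta}\leq2^{O(m)}n^{\theta m}.\]
We apply Proposition \ref{prop_index} with $L=n^2$ to each of the $k$ bricks, and once more to choose the stabiliser in $G_i$ of a point of $\Omega_i$. This gives at most $2^{O(m)}n^{\theta m+4(k+1)\log_2m}$ groups $G_i$. We fix $m_1$ such that $4(1+\log_5m)\log_2m\leq\theta m$ for all $m\geq m_1$; the claim follows for these $m$.

{\bf (2)} Let $m<m_1$. The group $G_i$ is the fibre product of $G_{i-1}$ and $A$ over their common quotient $G/R$, where $R=N_{i-1}K(\Omega_i)$. Once the normal subgroup $R/N_{i-1}$ of $G_{i-1}$ is known, there are $O(1)$ choices for $A$ and for the epimorphism $A\to G/R$. By Lemma \ref{lem_normal}b), we have $\cC_R=\cC_{N_{i-1}}\cap\cC_{K(\Omega_i)}$. If $h_i=0$, then $R=G$. Otherwise, let $c$ be the number of minimal normal subgroups of $G/R$. By Lemma \ref{lem_normal}c), the group $R$ is the intersection of the $c$ minimal members of $\cC_R$. One of them is the member with the largest label, namely $h_i$. Thus there are at most $n^{c-1}$ choices for the others. Since $A$ is not basic, Corollary \ref{cor_basic}a) gives $c-1\leq m/(\mu^2+1)$.
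\end{proof}

\subsection{The main estimate for given degree}

\begin{proposition}\label{prop_degree}
Fix $\eta$ with $0<\eta<1/(\mu^2+1)$. For large $n$, the number of conjugacy classes of $\cS$-subgroups of $\Sym(n)$ of type $(j,v)$ is at most
\[\kappa^j\,2^v\,g(j,v)\,J^{(1-\eta)\Delta}.\]
\end{proposition}
\begin{proof}
There are at most $\kappa^jg(j,v)$ choices for $G_0$, and at most $2^{n'}$ choices for the sequence $(|\Omega_1|,\ldots,|\Omega_t|)$. By \eqref{eq_mono}, there are at most $\binom{v+n'+t}{t}\leq2^{v+2n'}$ choices for $(h_1,\ldots,h_t)$. Given these data, Lemma \ref{lem_step} leaves at most $2^{O(n')}n^{n'/(\mu^2+1)}$ possibilities for $G=G_t$ up to conjugacy. Since $n=\mu^2J$ and $n'=\mu^2\Delta$, we have $2^{O(n')}n^{n'/(\mu^2+1)}\leq J^{(1-\eta)\Delta}$ for large $n$.
\end{proof}

\section{Asymptotic formulas: Theorems A, B, C, and D}\label{sec_asym}

\noindent We first give the lower bounds, using the construction outlined in Section \ref{sec_outline}. Fix a transitive group $A\in\cS$ on a set $\Lambda$ of size $\mu$, and a group $B\in\cS$ of order $\sigma$. Recall $F_\beta$ from \eqref{eq_F}.

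\begin{proposition}\label{prop_lower}
The following hold.
\begin{enumerate}
\item If $J=\log x/(\mu^2\log\sigma)$ and $\beta'=\log|A|/(\mu^2\log\sigma)$, then $\ana_\cS(x)\geq F_{\beta'}(J)e^{-o(J)}$.
\item If $J=n/\mu^2$, then $\ccl_\cS(n)\geq\sub_\cS(n)/n!\geq F_0(J)e^{-o(J)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma$ be a simple graph with $j$ edges, vertex set $V$, and no isolated vertices. For each edge $\{u,w\}$, let $A^V$ act on a copy of $\Lambda^{\{u,w\}}$ through its coordinates $u$ and $w$. This defines a permutation group $T_\Gamma\cong A^V$ of degree $\mu^2j$. It determines $\Gamma$: the vertices are its simple factors, the edges are its orbits, and a vertex lies on an edge if and only if it acts nontrivially on it.

a) Let $G_\Gamma=B\wr T_\Gamma$, which is an $\cS$-group of order $\sigma^{\mu^2(j+\beta'|V|)}$. The base group has trivial centraliser, so it is the socle, and $G_\Gamma$ induces $T_\Gamma$ on the simple factors of the socle. Thus $G_\Gamma$ determines $\Gamma$. Now apply Proposition \ref{prop_graphs}b) with $\beta'$.

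b) The first inequality is clear. Let $\Gamma$ run over the graphs in Proposition \ref{prop_graphs}b) with $\beta=0$. Adding fewer than $\mu^2$ fixed points, we obtain pairwise non-conjugate groups $T_\Gamma\leq\Sym(n)$. The nontrivial orbits of $T_\Gamma$ have distinct kernels. Their point stabilisers are self-normalising, since a point stabiliser in $A$ is maximal and not normal. Hence the centraliser of $T_\Gamma$ only permutes the fixed points. The normaliser permutes the simple factors by automorphisms of $\Gamma$, so its order is at most $(\mu^2)!\,|\Aut(A)|^{|V|}\,|\Aut(\Gamma)|$. As $|V|=o(J)$, the group $T_\Gamma$ has at least $n!\,e^{-o(J)}/|\Aut(\Gamma)|$ conjugates. Summing over $\Gamma$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems A, B, and C]
We treat both counts together. For abstract groups, let $J$ and $\beta$ be as in Notation \ref{not_order}; for permutation groups, let $J=n/\mu^2$ and $\beta=0$. Let $Z(j,v)$ be the number of isomorphism types, respectively conjugacy classes, of type $(j,v)$, and write $\Delta=J-j-\beta v$. If $Z(j,v)\neq0$, then $\Delta\geq0$ and $v\leq2j\leq2J$. By Propositions \ref{prop_order} and \ref{prop_degree}, there is $\eta>0$ with $Z(j,v)\leq\kappa^J2^vg(j,v)J^{(1-\eta)\Delta}e^{o(J)}$. For fixed $D\geq1$ and $0<\varepsilon\leq\eta/2$, Proposition \ref{prop_graphs}a), applied with $2D$, shows that for large $J$
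\begin{equation}\label{eq_final}
Z(j,v)\leq\kappa^J\,e^{2\varepsilon J}\,F_\beta(J)\,D^{-v}\,J^{-\eta\Delta/2}.
\end{equation}
There are $O(J^2)$ types and $\varepsilon$ is arbitrary, so
\[\ana_\cS(x)\leq\kappa^JF_{1/\mu^2}(J)e^{o(J)}\qquad\text{and}\qquad\ccl_\cS(n)\leq\kappa^JF_0(J)e^{o(J)}\]
for the respective values of $J$. For every fixed $\beta$ we have $F_\beta(J)=(J/(\log J)^2)^Je^{O(J)}$, so these bounds and Proposition \ref{prop_lower} prove Theorem C.

If $A_5\in\cS$, then $\mu=5$, $\sigma=60$, $\kappa=1$, and $A=B=A_5$, so $\beta'=1/\mu^2=1/25$. The upper and lower bounds then agree up to a factor $e^{o(J)}$. Since $2/(1+1/25)^2=625/338$, this proves Theorems A and B; in fact, they hold for every class $\cS$ that contains $A_5$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We keep the notation of the previous proof, with $\cS$ the class of all nonabelian simple groups. Fix $\delta>0$. If $j<(1-\delta)J$, then $\Delta\geq\delta J/2$ or $v\geq\delta J/2$. Taking $D$ large in \eqref{eq_final}, we see that these types contribute at most $e^{-J}F_\beta(J)$ for large $J$. By Proposition \ref{prop_lower}, this is a vanishing proportion of $\ana(x)$. In the permutation case these types account for at most $n!\,e^{-J}F_0(J)$ subgroups, a vanishing proportion of $\sub(n)$. Thus $j=(1-o(1))J$ for almost all groups in both counts. By Corollary \ref{cor_basic}b), principal chief factors are isomorphic to $A_5^{25}$, and basic orbits are as described in the theorem.
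\end{proof}

\begin{remark}
If $x$ is a power of $60$, then the formula in Theorem A also holds for the number of anabelian groups of order exactly $x$. To see this, multiply each group $G_\Gamma$ in Proposition \ref{prop_lower}a) by a suitable power of $A_5$. Since $G_\Gamma$ has no simple normal subgroup, it is recovered by factoring out all simple normal subgroups of the product.
\end{remark}

\appendix
\section{Technical estimates for graphs}\label{sec_graphs}

\noindent Here we prove Proposition \ref{prop_graphs}. We write $\ell=\log J$; all $o(1)$-terms refer to $J\to\infty$ and are uniform for fixed $\beta$ and $D$.

\begin{proof}[Proof of Proposition \ref{prop_graphs}]
a) Consider a multigraph counted by $g(j,v)$, and choose a spanning tree in each component. Let $k$ be the number of edges of the resulting forest, so $k\leq v\leq2k$ and $k\leq j\leq J$. Joining one vertex of each tree to a new root gives a rooted tree with $v$ edges, so there are at most $4^v$ such forests up to isomorphism. The other $j-k$ edges form a multiset of pairs of vertices that lie in a common component, and there are at most $P=k(k+1)/2$ such pairs. For every $0<z<1$, the number of these multisets is at most $z^{-(j-k)}(1-z)^{-P}$. Since $j-k\leq J-\Delta-(1+\beta)k$, the contribution of this $k$ to $D^vg(j,v)$ is at most
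\[(\ast)\qquad(4D)^{2k}\,z^{-J}\,z^{\Delta+(1+\beta)k}\,(1-z)^{-P}.\]
We set
\[y=\frac{k\ell}{J},\qquad y_0=\frac{2}{(1+\beta)e},\qquad Y=\max\{y,y_0\},\qquad z=\frac{2\ell^2}{Y^2J}.\]
Then $y_0\leq Y\leq\ell$, so $z=J^{-1+o(1)}$. Moreover, $Pz\leq J+\ell/y_0$, so $(1-z)^{-P}\leq e^{J+o(J)}$. We also have $(4D)^{2k}z^{(1+\beta)k}=e^{-(1+\beta+o(1))yJ}$. Hence $(\ast)$ is at most
\[\Big(\frac{eJ}{2\ell^2}\Big)^{J}\exp\Big(J\big(2\log Y-(1+\beta+o(1))\,y+o(1)\big)\Big)\,J^{-(1+o(1))\Delta}.\]
For $\lambda>0$, the maximum of $2\log y-\lambda y$ over $y>0$ is $2\log(2/(\lambda e))$. It follows that $2\log Y-(1+\beta+o(1))y\leq2\log y_0+o(1)$ if $y\geq y_0$, and this is also true if $y<y_0$. As $ey_0^2/2=2/((1+\beta)^2e)$, the expression $(\ast)$ is at most $F_\beta(J)e^{o(J)}J^{-(1+o(1))\Delta}$. Summing over the at most $J+1$ values of $k$ proves the claim.

b) Let $P=\binom v2$. There are $\binom Pj$ simple graphs with $j$ edges on $v$ labelled vertices, so the sum of $|\Aut(\Gamma)|^{-1}$ over their isomorphism types is $\binom Pj/v!$. Deleting isolated vertices is injective on these types and does not increase $|\Aut(\Gamma)|$. Thus the sum in b) is at least $\binom Pj/v!$. Since $j/P\to0$, Stirling's formula gives
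\[\binom Pj=\Big((e+o(1))\frac Pj\Big)^{j}=\bigg(\frac{2e}{(1+\beta)^2}\cdot\frac{J}{\ell^2}\bigg)^{J}J^{-\beta v}\,e^{o(J)}.\]
Finally, $v!\leq J^v$ and $J^{(1+\beta)v}\leq e^{2J}$, so $\binom Pj/v!\geq F_\beta(J)e^{-o(J)}$.
\end{proof}

\end{document}
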